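# Equilibrium and Sharp Lifetime of Latent Variable Process Models on Co-Evolving Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for how long mean-field theory describes a co-evolving latent space network. In the model, $n$ agents in $\mathbb R^d$ move a fraction $\gamma$ of the way to the average of their neighbors and receive Gaussian noise of variance $\sigma^2$. Edges are persistent, and their probabilities decay exponentially in the latent distance at rate $\lambda$, as they do for a logistic link. For small noise we prove three results. (i) The mean-field process and its graphon converge exponentially fast to an equilibrium. (ii) Up to a common translation, every agent stays polynomially close to its mean-field copy until time $T_n^{1-o(1)}$, where
$$T_n=\exp\Big(\frac{\gamma(2-\gamma)}{2\lambda^2\sigma^2}\,\log^2 n\Big).$$
(iii) This horizon is sharp. By time $T_n^{1+o(1)}$ the approximation has failed and the network has been disconnected, and if $d\ge3$ the network has lost all of its edges forever. We also show that a quasi-polynomial bound on the disconnection time holds at every noise level, and that for large noise and no persistence the mean-field process itself disperses.

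**Keywords:** interacting particle systems, co-evolving networks, opinion dynamics, long-time propagation of chaos, metastability, graphons

## 1. Introduction

A mean-field limit replaces a large interacting particle system by one nonlinear process [20]. The classical theorems fix a time interval and let the number $n$ of particles grow. They leave open what the limit does at large times, and for how long a system of a given size resembles it. This paper answers both questions, for small noise, in a class of opinion models whose network co-evolves with the opinions.

The motivating example is the co-evolving latent space network with attractors (CLSNA), introduced by Zhu et al. [21] as a statistical model of polarization. Ganguly, Spiliopoulos and Sussman [13] identified its mean-field and graphon limits for one type of agent, and Ganguly and Spiliopoulos [12] treated several types. Other limit theorems for co-evolving networks include [3, 6]. These are finite-horizon results, but the simulations in [13, Section 4] point further. There, the mean square error of the opinions grows linearly in time, while the proportion of edges on which the system and its limit disagree levels off at a small value.

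Long-time approximations are known in neighboring settings. They hold uniformly in time for suitably confined diffusions on exogenous graphs [4, 15], and for state-dependent edges that are refreshed on a fast time scale [2]. Near a stable equilibrium of a confined or periodic system, they can last for a time exponential in $n$ [1, 7, 17]. A continuous symmetry lets the equilibrium profile wander [5]. Loss of mass from clusters drives the coarsening studied by Gerber et al. [14]. For the noisy Hegselmann–Krause model with fixed $n$, a critical noise level appears in [18], and the role of the dimension is studied in [19]. Degond et al. [9] found a noise threshold for Gaussian equilibria of a degree-normalized Fokker–Planck model. None of these results covers the model of [13], which has no confinement, has edges with memory, and divides by degrees that can be very small. These features lead to a lifetime that is neither polynomial nor exponential in $n$.

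We now describe the model, which is that of [13] with Gaussian noise and a translation-invariant interaction. Agent $i\in[1:n]$ holds an opinion $Z^n_i(t)\in\mathbb R^d$. For a fixed $\gamma\in(0,1)$,
$$Z^n_i(t+1)=(1-\gamma)Z^n_i(t)+\gamma L^n_i(t)+\xi_i(t),\qquad L^n_i(t)=\frac1{\deg_i(t)}\sum_{j=1}^nA^n_{ij}(t)Z^n_j(t),\tag{1.1}$$
where $\deg_i(t)=\sum_jA^n_{ij}(t)$ and $A^n_{ii}(t)=1$. For $i\ne j$ the edges are drawn with independent uniform variables $V_{ij}(t)=V_{ji}(t)$ on $[0,1]$:
$$A^n_{ij}(t)=\mathbb 1\Big\{V_{ij}(t)\le b_{A^n_{ij}(t-1)}\big(Z^n_i(t)-Z^n_j(t)\big)\Big\}.\tag{1.2}$$
Thus $b_0$ is the probability of creating an edge and $b_1$ is the probability of keeping one. We write $G_n(t)$ for the graph with adjacency matrix $A^n(t)$, with loops removed.

**Example 1.1 (CLSNA Model).** The single-type CLSNA model has $\operatorname{logit}b_a(z)=\alpha+\delta a-\lambda|z|$, with $\lambda>0$ and $\delta\ge0$. It satisfies Assumption 2.1 below for all $\alpha$ and $\delta\geq 0$.

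The contributions of the paper are the following.

- The mean-field process converges exponentially fast to an equilibrium, with no restriction on the strength of persistence (Theorem 2.3).
- All opinions, up to one common translation, and all neighborhoods stay close to their mean-field counterparts for a quasi-polynomial time (Theorem 2.4).
- The logarithm of the lifetime is identified with its exact constant, in every dimension. For $d\ge3$ the entire network dissolves on that same logarithmic scale (Theorem 2.5 and Corollary 3.1).
- No noise level gives more than a quasi-polynomial disconnection time, and a restriction on the noise is necessary for equilibrium (Proposition 3.2).

The coupling we use comes from [13, Section 4.1.2]. The contraction estimate is Dobrushin's overlap argument [10], and the cost of an escape is computed along an optimal path, as in Freidlin–Wentzell theory [11]. The main work lies in removing the feedback from the edges to the opinions over very long times, and in showing that the cluster survives the excursions of its members while it loses them one by one.

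Section 2 states the assumptions and the results on opinions, and Section 3 those on the network. Section 4 contains the averaging estimates used throughout. Sections 5–8 give the proofs, and Appendix A collects three auxiliary lemmas.

### 1.1 Notation

We write $\operatorname{osc}f$ for the diameter of the essential range of a vector-valued function $f$, and set
$$q=1-\gamma,\qquad s^2=\frac{\sigma^2}{1-q^2},\qquad r_n=\frac{\log n}{\lambda},\qquad T_n=\exp\Big(\frac{r_n^2}{2s^2}\Big).$$
The $\sigma$-algebra $\mathcal F_t$ is generated by the initial data and by all $\xi_i(u)$ and $V_{ij}(u)$ with $u<t$.

Constants $C,c>0$ may depend on all fixed parameters, but not on time, the number of agents or the state. Constants $\bar C$ are in addition independent of $\sigma\in(0,1]$. In a system of size $m$, an event has *overwhelming probability* if it fails with probability at most $Ce^{-c\log^4m}$. This property survives intersections of $\exp(O(\log^2m))$ events.

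## 2. Assumptions and Long-Time Behavior of the Latent Particle System

### 2.1 Assumptions

**Assumption 2.1 (Interaction Functions).** The functions $b_0,b_1:\mathbb R^d\to(0,1]$ are even, their logarithms are $\ell$-Lipschitz, and for some $K\ge1$ and $\lambda>0$,
$$K^{-1}e^{-\lambda|z|}\le b_0(z)\le b_1(z)\le Ke^{-\lambda|z|}.$$

**Assumption 2.2 (Noise and Initial Conditions).**

(a) The $\xi_i(t)$ are i.i.d. $\mathcal N(0,\sigma^2I_d)$. The noise, the uniform variables and the initial data are independent, and $A^n_{ij}(-1)=0$ for $i\ne j$.

(b) We have $Z^n_i(0)=X_i(0)+U_i(0)$, where the pairs $(X_i(0),U_i(0))$ are i.i.d. with a law not depending on $n$. Moreover $\operatorname{osc}X_i(0)\le D$ for some $D\ge1$, and $U_i(0)\sim\mathcal N(0,s_0^2I_d)$ for some $0\le s_0\le s$.

Part (b) allows every compactly supported initial law, as well as Gaussian initial data with the variance of the noise.

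### 2.2 The Limiting Model over Long Times

Let $(\Omega,\mathbb P)$ carry the initial data and noise of one agent. A prime denotes an independent copy, and $\mathbb E'$ integrates over that copy. The mean-field process of [13, Section 2.2] is defined by $B_{-1}=0$ and
$$\begin{aligned}Z(t+1)&=qZ(t)+\gamma L(t)+\xi(t),\qquad L(t)=\frac{\mathbb E'[B_tZ'(t)]}{\mathbb E'[B_t]},\\ B_t&=B_{t-1}\,b_1(Z(t)-Z'(t))+(1-B_{t-1})\,b_0(Z(t)-Z'(t)).\end{aligned}\tag{2.1}$$
Let $Z^{(i)},L^{(i)}$ be the copy of this process built from the initial data and noise of agent $i$. Define $A^{(ij)}$ by (1.2) with $Z^{(i)}-Z^{(j)}$ in place of $Z^n_i-Z^n_j$, using the same uniform variables, and put $A^{(ii)}=1$. Finally, set
$$\Delta_i(t)=Z^n_i(t)-Z^{(i)}(t),\qquad \operatorname{osc}\Delta(t)=\max_{i,j}|\Delta_i(t)-\Delta_j(t)|.$$

#### 2.2.1 Building Intuition

This paragraph is heuristic. An agent at distance $x$ from a cluster has about $ne^{-\lambda x}$ neighbors. While this number is large, division by the degree makes the cluster pull at full strength. The agent's displacement then behaves like the autoregression $U(t+1)=qU(t)+\xi(t)$, whose stationary variance is $s^2$. In the mean-field limit this is true at every distance. For finite $n$ the pull disappears at distance $r_n$, which the autoregression needs time about $T_n$ to reach. Since $T_n$ exceeds every power of $n$, repeating the escape $n$ times does not change $\log T_n$ to leading order.

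#### 2.2.2 Main Results

There is $\sigma_0=\sigma_0(d,\gamma,K,\lambda,\ell,D)>0$ such that the next three theorems hold under Assumptions 2.1 and 2.2 for every $\sigma\in(0,\sigma_0]$.

**Theorem 2.3 (Convergence to Equilibrium).** Equation (2.1), driven by two-sided noise, has a stationary solution $(Z^*(t),B^*_t)_{t\in\mathbb Z}$ with $\mathbb EZ^*(t)=0$ and $B_t^*>0$. It does not depend on the initial law. For each initial law there is $z_\infty\in\mathbb R^d$ such that
$$\|Z(t)-z_\infty-Z^*(t)\|_2+\mathbb E\mathbb E'|B_t-B_t^*|\le Ce^{-ct}.$$

**Theorem 2.4 (Long-Time Propagation of Chaos).** Let $0<a<1$ and $0<\beta<(1-\sqrt a)/2$. With probability tending to one, the following hold for all $t\le T_n^a$:

(a) $\operatorname{osc}\Delta(t)\le n^{-\beta}$;

(b) $\sum_j|A^n_{ij}(t)-A^{(ij)}(t)|\le n^{-\beta}\deg_i(t)$ for every $i$;

(c) $G_n(t)$ is connected, and $\deg_i(t)\ge n^{2\beta}$ for every $i$.

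On polynomial time horizons the error is therefore at most $n^{-1/2+o(1)}$. Only a common translation can accumulate, and the network does not see it. This is consistent with both numerical observations recalled in the introduction.

To measure the lifetime, define
$$\tau_n^{\rm err}=\inf\{t:\operatorname{osc}\Delta(t)>1\},\qquad\tau_n^{\rm dis}=\inf\{t:G_n(t)\text{ is disconnected}\},$$
$$\zeta_n=\sup\{t:G_n(t)\text{ has an edge}\}.$$

**Theorem 2.5 (Sharp Lifetime).** In every dimension, in probability,
$$\lim_{n\to\infty}\frac{\log\tau^{\rm err}_n}{\log^2n}=\lim_{n\to\infty}\frac{\log\tau^{\rm dis}_n}{\log^2n}=\frac{\gamma(2-\gamma)}{2\lambda^2\sigma^2}.$$
If $d\ge3$, then $\log\zeta_n/\log^2n$ converges in probability to the same limit.

The limit depends on the interaction functions only through their decay rate. In Example 1.1, neither the baseline $\alpha$ nor the persistence $\delta$ affects it.

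**Remark 2.6 (What Is Not Proved).** The threshold $\sigma_0$ is not optimal, it depends on $D$, and we do not claim that it covers the simulations of [13]. For $d\le2$, escaped agents can return. In those dimensions we locate the first failure of the approximation, but we do not determine when the bulk of the network dissolves.

## 3. Long-Time Behavior of the Latent Network Process

Let $\delta_\square$ be the cut distance. Transporting the kernels $B_t$ and $B_0^*$ to $[0,1]^2$ by a measure-preserving map gives graphons $W_t$ and $W_*$. Here $W_t$ is the limit found in [13, Section 3], and $W_*$ is almost everywhere positive.

**Corollary 3.1 (Plateau and Collapse).** Under the hypotheses of Theorem 2.4, if $a<1$ and $t_n\to\infty$, then
$$\max_{t_n\le t\le T_n^a}\delta_\square(G_n(t),W_*)\to0\quad\text{in probability}.$$
If $d\ge3$ and $a>1$, then with probability tending to one $G_n(t)$ has no edges for any $t\ge T_n^a$.

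In particular, for $d\ge3$ the limits $n\to\infty$ and $t\to\infty$ do not commute. The next result does not require small noise.

**Proposition 3.2 (General Noise).** Suppose that Assumptions 2.1 and 2.2(a) hold.

(a) For every $\sigma,\epsilon>0$ and arbitrary initial opinions, with probability tending to one,
$$\log\tau_n^{\rm dis}\le\frac{(1+\epsilon)\log^2n}{2\lambda^2\sigma^2}.$$
If $d\ge3$, then $\zeta_n<\infty$ almost surely for every $n$.

(b) Suppose that $b_0=b_1$. There is $\sigma_1$ such that, for $\sigma\ge\sigma_1$ and every initial law with finite second moment, the edge density of the mean-field process satisfies
$$\frac1t\sum_{u=1}^t\mathbb E\mathbb E'B_u\le C\sqrt{\frac{\log t}t}\qquad(t\ge2).$$

Together with Theorem 2.3, part (b) shows that the model without persistence has both a cohesive phase and a dispersive phase.

## 4. Averaging Estimates

Throughout Sections 4–7 we take $\sigma\le\sigma_0\le1$. Define
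$$\psi(x)=(1+|x|/s)e^{\lambda|x|},\qquad M=2\sup_{0<\sigma\le1}\|\psi(\xi/\gamma)\|_4<\infty.$$
The function $\psi$ is convex. Since $s\le\sigma/\gamma$, every $U\sim\mathcal N(0,s_1^2I_d)$ with $s_1\le s$ satisfies $\|\psi(U)\|_4\le M/2$. For such $U$ and fixed $\theta>0$ we also have the Gaussian tail bound
$$\mathbb P(|U|>\theta r_m-2)\le T_m^{-\theta^2+o(1)}.\tag{4.1}$$

The next definition covers both finite systems and the mean-field process.

**Definition 4.1 (Population).** A *population* is a probability space $(\Omega,\pi)$ with maps $X,U:\Omega\to\mathbb R^d$ and a kernel $P$ such that, with $Z=X+U$,
$$\operatorname{osc}X\le D+1,\qquad\int\psi(U)\,d\pi\le2M,\qquad K^{-1}\le P(\omega,\omega')e^{\lambda|Z(\omega)-Z(\omega')|}\le K.$$
We call $X$ the *anchor* and $U$ the *offset*. We write $\bar P(\omega)=\int P(\omega,\cdot)\,d\pi$, $p=P/\bar P$ and $pf(\omega)=\int p(\omega,\cdot)f\,d\pi$.

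**Lemma 4.2 (Overlap).** There is $\eta\in(0,1)$, independent of $\sigma$, such that every population satisfies:

(a) $\bar P\ge\eta e^{-\lambda|U|}$ and $p(\omega,\omega')\le\eta^{-1}e^{\lambda|U(\omega')|}$;

(b) $\operatorname{osc}(pf)\le(1-\eta)\operatorname{osc}f$ for every bounded $f$;

(c) $p|U|\le s/\eta$.

*Proof.* Put $K_1=Ke^{\lambda(D+1)}$ and $\eta=(2MK_1)^{-2}$. The distance $|Z(\omega)-Z(\omega')|$ differs from $|U(\omega)|$ by at most $D+1+|U(\omega')|$. Hence
$$K_1^{-1}e^{-\lambda|U(\omega')|}\le P(\omega,\omega')e^{\lambda|U(\omega)|}\le K_1e^{\lambda|U(\omega')|}.$$
By Jensen's inequality, $\int e^{-\lambda|U|}d\pi\ge(2M)^{-1}$. So $\bar Pe^{\lambda|U|}$ lies between $(2MK_1)^{-1}$ and $2MK_1$, and
$$(2MK_1^2)^{-1}e^{-\lambda|U(\omega')|}\le p(\omega,\omega')\le2MK_1^2e^{\lambda|U(\omega')|}.$$
This gives (a) and (c). The lower bound shows that the measures $p(\omega,\cdot)\,d\pi$ share a component of mass $\eta$. That component cancels in $pf(\omega_1)-pf(\omega_2)$, which gives (b). ∎

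Our first restriction on $\sigma_0$ is that $s\le\eta^2D/4$. It follows that $pZ$ lies within $D/4$ of the closed convex hull of the range of $X$. Moreover,
$$\operatorname{osc}(qX+\gamma pZ)\le(1-\gamma\eta)\operatorname{osc}X+2\gamma s/\eta,\qquad\text{where }2s/\eta\le\eta D/2.\tag{4.2}$$

**Lemma 4.3 (Memory).** Let $\vartheta=1-K^{-2}$. Put $g(w)=wb_1(z)+(1-w)b_0(z)$ and $\tilde g(w)=w\tilde b_1+(1-w)\tilde b_0$, where $|\log(\tilde b_a/b_a(z))|\le x$ for $a=0,1$. Then for $w,\tilde w\in(0,1]$,
$$|\log(\tilde g(\tilde w)/g(w))|\le x+\vartheta|\log(\tilde w/w)|.$$

*Proof.* We have $|\log(\tilde g/g)|\le x$ on $[0,1]$, and $d\log g/d\log w=1-b_0(z)/g(w)\in[0,\vartheta]$. ∎

**Lemma 4.4 (Sampling).** Fix $\epsilon\in(0,1)$. Consider a population with $\pi$ uniform on a set $I$ of $m-1$ or $m$ agents, with $|U_j|\le(1-\epsilon)r_m$ for all $j$, and with $P\le1$ symmetric and $P(j,j)=1$. Let $A_{jk}=A_{kj}$ be independent Bernoulli variables with means $P(j,k)$, and let $f$ be deterministic with $\operatorname{osc}f\le\log^2m$. With overwhelming probability the graph is connected and, for all $j$,
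$$\sum_{k\in I}A_{jk}\ge cm^\epsilon,\qquad\Big|\frac{\sum_{k\in I}A_{jk}f_k}{\sum_{k\in I}A_{jk}}-pf(j)\Big|\le m^{-\epsilon/2}\log^5m.$$

*Proof.* By Lemma 4.2(a), $\Sigma=\sum_kP(j,k)\ge cm^\epsilon$. Apply Lemma A.1 to the variables $A_{jk}$, and to the variables $A_{jk}(f_k-pf(j))$, whose means sum to zero. The first sum is at least $\Sigma/2$ and the second has norm at most $\sqrt\Sigma\log^4m$. This proves the display.

At least half of the agents lie in $J=\{k:\psi(U_k)\le4M\}$. For $k\in J$ we have $P(j,k)\ge cm^{\epsilon-1}$, and $P(j,k)\ge c$ if also $j\in J$. So, except with probability $Cm^2e^{-cm^\epsilon}$, every agent has a neighbor in $J$ and any two members of $J$ have a common neighbor. ∎

## 5. Proof of Theorem 2.3

We allow slightly more general initial data. A *solution from time $0$* solves (2.1) for $t\ge0$, with $Z(0)$ as in Assumption 2.2(b) and an arbitrary $[0,1]$-valued kernel $B_{-1}$, both independent of the later noise. Define $U(t+1)=qU(t)+\xi(t)$ and $X=Z-U$. Then $U(t)$ is a centered isotropic Gaussian with variance at most $s^2$.

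Since $B_t$ lies between $b_0$ and $b_1$, induction and (4.2) show that $(X(t),U(t),B_t)$ is a population on $(\Omega,\mathbb P)$ for all $t$. They also give $L(t)=pZ(t)$ and
$$\operatorname{osc}X(t)\le\min\{D,\ (1-\gamma\eta)^tD+2s/\eta^2\}.\tag{5.1}$$
Choose $t_0$ with $(1-\gamma\eta)^{t_0}D\le s$. Then
$$S_t:=\operatorname{osc}X(t)+s\le\bar Cs\qquad(t\ge t_0).\tag{5.2}$$

**Lemma 5.1 (Contraction).** Suppose $\sigma_0$ is small enough. Let $Z,\tilde Z$ be two solutions from time $0$ on one probability space, driven by the same noise, and let $H_t=Z(t)-\tilde Z(t)$. Then, uniformly over such pairs,
$$\|H_t-\mathbb EH_t\|_2+|\mathbb EH_{t+1}-\mathbb EH_t|+\mathbb E\mathbb E'|B_t-\tilde B_t|\le Ce^{-ct}.$$

*Proof.* The left side is bounded uniformly, so we may take $t\ge t_0$. Split $H=H^1+H^2$ by setting $H^1_{t_0}=X(t_0)-\tilde X(t_0)$, $H^2_{t_0}=U(t_0)-\tilde U(t_0)$, and
$$H^1_{t+1}=qH^1_t+\gamma pH_t,\qquad H^2_{t+1}=qH^2_t+\gamma(p-\tilde p)\tilde Z(t).$$
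Let $x_t=\operatorname{osc}H^1_t$ and $y_t=\|H^2_t\|_2$. By Lemma 4.2(a) and the Cauchy–Schwarz inequality, $|pH^2_t|\le\bar Cy_t$. Lemma 4.2(b) then gives
$$x_{t+1}\le(1-\gamma\eta)x_t+\bar Cy_t.\tag{5.3}$$

Define functions on $\Omega$ by
$$G_{t_0}=\log K+\lambda(x_{t_0}+|H^2_{t_0}|),\qquad G_{t+1}=\vartheta G_t+\ell(x_{t+1}+|H^2_{t+1}|).$$
Assumption 2.1 and Lemma 4.3 give $|\log(B_t/\tilde B_t)(\omega,\omega')|\le G_t(\omega)+G_t(\omega')$. With $g_t=\|G_t\|_2$ we have
$$g_{t+1}\le\vartheta g_t+\ell(x_{t+1}+y_{t+1}).\tag{5.4}$$

Put $\Psi=\max(e^{\lambda|U(t)|},e^{\lambda|\tilde U(t)|})$, so that $\|\Psi\|_4\le M$. Jensen's inequality, applied once under $p$ and once under $\tilde p$, gives $|\log(\mathbb E'B_t/\mathbb E'\tilde B_t)|\le G_t(\omega)+\bar Cg_t$. Since $|p-\tilde p|\le\max(p,\tilde p)|\log(p/\tilde p)|$,
$$|p-\tilde p|(\omega,\omega')\le\bar C\Psi(\omega')\big(G_t(\omega)+G_t(\omega')+g_t\big).$$
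The operator $p-\tilde p$ annihilates constants. By (5.2), $\|\tilde Z(t)-z\|_4\le\bar Cs$ for a suitable constant $z$. Hölder's inequality therefore gives $|(p-\tilde p)\tilde Z(t)|\le\bar Cs(G_t+g_t)$, and so
$$y_{t+1}\le qy_t+\bar Csg_t.\tag{5.5}$$

Substitute (5.3) and (5.5) into (5.4). This bounds $(y,x,g)_{t+1}$ by a nonnegative matrix, continuous in $s$, applied to $(y,x,g)_t$. At $s=0$ the matrix is triangular with diagonal $(q,1-\gamma\eta,\vartheta)$. Its spectral radius is thus less than one for small $s$, which is our second restriction on $\sigma_0$. Hence $x_t+y_t+g_t\le Ce^{-ct}$.

Finally, $\|H_t-\mathbb EH_t\|_2\le x_t+y_t$ and $\mathbb E\mathbb E'|B_t-\tilde B_t|\le2g_t$. Also
$$\mathbb EH_{t+1}-\mathbb EH_t=\gamma\,\mathbb E\big[pH_t-H_t+(p-\tilde p)\tilde Z(t)\big]$$
has norm at most $C(x_t+y_t+g_t)$. ∎

*Proof of Theorem 2.3.* Take two-sided noise and set $U^*(t)=\sum_{u<t}q^{t-1-u}\xi(u)$. Let $Z^{[k]}$ be the solution started at time $-k$ from $U^*(-k)$, with $B_{-k-1}=0$. Since $b_0$ and $b_1$ are even, $Z^{[k]}(t)$ is an odd function of the noise, so it has mean zero.

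For $k'>k$, both $Z^{[k]}$ and $Z^{[k']}$ are solutions from time $-k$. By Lemma 5.1, $Z^{[k]}(t)$ converges in $L^2$ and $B^{[k]}_t$ converges in $L^1$ as $k\to\infty$. Call the limits $Z^*(t)$ and $B^*_t$. The construction commutes with time shifts, so the limit is stationary. The recursion for $B$ passes to the limit and gives $B^*_t>0$. The numerator and denominator of $L$ converge in $L^1$. Thus the limit solves (2.1), and $\operatorname{osc}(Z^*(t)-U^*(t))\le D$.

Now apply Lemma 5.1 to $Z$ and $Z^*$. It shows that $\mathbb EZ(t)$ converges exponentially fast to some $z_\infty$, and the theorem follows. ∎

## 6. Proof of Theorem 2.4 and Corollary 3.1

The edges of the finite system influence the opinions, so they are not independent given the opinion paths. We enclose them between two edge processes that are driven by the independent mean-field copies.

*Proof of Theorem 2.4.* Choose $\epsilon\in(2\beta,1-\sqrt a)$ and $\beta'\in(\beta,\epsilon/2)$. Set
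$$\rho=(1-\epsilon)r_n,\qquad\varepsilon_t=\Lambda^{t\wedge t_0}n^{-\beta'},$$
where the constant $\Lambda\ge1$ is fixed in Step 4. Write $Z^{(i)}=X^{(i)}+U_i$ as in Section 5.

**Step 1: the offsets.** Since $(1-\epsilon)^2>a$, (4.1) shows that with probability tending to one, $|U_i(t)|\le\rho$ for all $i$ and all $t\le T_n^a$. The variables $\psi(U_i(t))\mathbb 1\{|U_i(t)|\le\rho\}$ are independent over $i$, have mean at most $M/2$, and are bounded by $n^{1-\epsilon/2}$. By Lemma A.1 we may also assume that $n^{-1}\sum_i\psi(U_i(t))\le M$ at all these times.

**Step 2: the envelopes.** Define $A^\pm_{ij}$ in the same way as $A^{(ij)}$, but at time $t$ replace $b_a$ by $\min(1,e^{\pm\ell\varepsilon_t}b_a)$. Because $b_0\le b_1$, induction on $t$ gives $A^-_{ij}\le A^{(ij)}\le A^+_{ij}$. The same induction shows that
$$A^-_{ij}(t)\le A^n_{ij}(t)\le A^+_{ij}(t)\quad\text{if }\operatorname{osc}\Delta(u)\le\varepsilon_u\text{ for all }u\le t.\tag{6.1}$$
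Let $B^\pm_t$ be the conditional mean of $A_{ij}^\pm(t)$ given the two mean-field paths. As $\varepsilon_t$ is nondecreasing, Lemma 4.3 gives
$$|\log(B^\pm_t/B_t)|\le\ell K^2\varepsilon_t.\tag{6.2}$$

**Step 3: concentration.** Fix $i$ and $t$, and condition on the initial data and noise of agent $i$, with $|U_i(t)|\le\rho$. Put
$$\nu_i=n\,\mathbb E'B_t,\qquad Y_j=Z^{(j)}(t)-L^{(i)}(t).$$
Then $\nu_i\ge\eta n^\epsilon$ and $|Y_j|\le2D+|U_j(t)|$. Writing $Y'$ for a generic copy of $Y_j$, the definition of $L$ and Lemma 4.2(c) give
$$\mathbb E'[B_tY']=0,\qquad\mathbb E'[B_t|Y'|]\le\bar CS_t\,\mathbb E'B_t.$$

The triples $(Y_j,A^-_{ij}(t),A^+_{ij}(t))$, $j\ne i$, are conditionally i.i.d. Replace $Y_j$ by zero when $|Y_j|>\log^2n$. With overwhelming probability this changes nothing, and it changes the means by $O(e^{-c\log^4n})$. Apply Lemma A.1 with $\Sigma=2\nu_i$ and use (6.2). With overwhelming probability,
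$$\sum_{j\ne i}A^\pm_{ij}(t)=\nu_i(1+O(\varepsilon_t)),\tag{6.3}$$
$$\Big|\sum_{j\ne i}A^-_{ij}(t)Y_j\Big|+\sum_{j\ne i}\big(A^+_{ij}(t)-A^-_{ij}(t)\big)|Y_j|\le\nu_i\big(\bar CS_t\varepsilon_t+o(n^{-\beta'})\big).\tag{6.4}$$
We may therefore assume these bounds for all $i$ and all $t\le T_n^a$.

**Step 4: induction.** We show that $\operatorname{osc}\Delta(t)\le\varepsilon_t$. This holds at $t=0$. Suppose it holds up to time $t$, and write
$$L^n_i-L^{(i)}=\frac1{\deg_i}\sum_jA^n_{ij}\Delta_j+\frac1{\deg_i}\sum_jA^n_{ij}Y_j.$$
By (6.1), (6.3) and (6.4), the second term has norm at most $\bar CS_t\varepsilon_t+o(n^{-\beta'})$. The loop $j=i$ contributes only $O(n^{-\epsilon}\log n)$.

For the first term, condition on $\mathcal F_t$. The agents form a population with anchors $X^{(j)}+\Delta_j$ and offsets $U_j$, whose kernel is the conditional mean of $A^n(t)$. By Lemma 4.4, the first term equals $p\Delta(i)+o(n^{-\beta'})$ with overwhelming probability. Lemma 4.2(b) now gives
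$$\operatorname{osc}\Delta(t+1)\le(1-\gamma\eta+\bar CS_t)\varepsilon_t+o(n^{-\beta'}).$$

By (5.2), a third and last restriction on $\sigma_0$ ensures that $\bar CS_t\le\gamma\eta/2$ for $t\ge t_0$. For $t<t_0$ take $\Lambda=2+\bar C(D+s)$. In both cases the right side is at most $\varepsilon_{t+1}$ for large $n$. A union bound over $t\le T_n^a$ completes the induction and proves (a). Part (b) follows from (6.1) and (6.3), and part (c) from Lemma 4.4. ∎

*Proof of Corollary 3.1.* The graph with adjacency matrix $(A^{(ij)}(t))$ is a $W_t$-random graph. By the second sampling lemma [16, Lemma 10.16], a $W$-random graph on $n$ vertices is within cut distance $22/\sqrt{\log n}$ of $W$ with probability at least $1-\exp(-n/(2\log n))$. This allows a union bound over $t\le T_n^a$. Theorem 2.4(b) bounds the cut distance from this graph to $G_n(t)$ by $n^{-\beta}$, and Theorem 2.3 gives $\delta_\square(W_t,W_*)\le Ce^{-ct}$. The statement for $a>1$ is part of Theorem 2.5. ∎

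## 7. Proof of Theorem 2.5

### 7.1 A Related Result

We show that a cluster of $m$ agents expels one member and is left in a state from which the argument can be repeated. Fix $\epsilon\in(0,\gamma/40]$. For large $m$ write
$$r=r_m,\qquad T=T_m,\qquad\rho=(1-\epsilon)r,\qquad N=m^{30}.$$

**Definition 7.1.** A *state* consists of the opinions, a decomposition $Z_j=X_j+U_j$ of each of them, and the previous adjacency matrix. Agent $j$ is *inner* if $|U_j|\le\rho$, *outer* otherwise, and *remote* if $|U_j|\ge(1+\epsilon)r$. A state with $m-1$ or $m$ agents is *admissible* if at least $m-1$ agents are inner and
$$\operatorname{osc}X\le D,\qquad\sum_{j\text{ inner}}\psi(U_j)\le Mm.$$
It is *$m$-good* if, in addition, it has $m$ agents and all are inner.

For $d\le2$, an agent is *expelled* if it is remote. For $d\ge3$, it is *expelled* if its distance from the convex hull of the other opinions is at least $m^{12}$.

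In an admissible state an expelled agent is remote, in every dimension. Also, for any agent $k$ and any $z\in\mathbb R^d$,
$$\sum_{j\text{ inner}}b_1(z-Z_j)\le Cm\,e^{-\lambda|z-X_k|}.\tag{7.1}$$

We update the decomposition as follows, with a plus sign denoting the next time. For inner $j$ set $X_j^+=qX_j+\gamma L_j$, so that $U_j^+=qU_j+\xi_j$. An outer agent $i$ receives the new anchor of the inner agent with the smallest index, and $U_i^+=Z_i^+-X_i^+$. This is only bookkeeping and does not alter the dynamics.

**Lemma 7.2 (One Step).** From an admissible state, with overwhelming probability,
$$\operatorname{osc}X^+\le D,\qquad\max_{j,k}|X_j^+-X_k|\le2D,\qquad\sum_{j:\,|U_j^+|\le\rho}\psi(U_j^+)\le(1-\gamma/4)Mm.$$

*Proof.* The inner agents form a population. By Lemma 4.4, each inner $j$ has at least $cm^\epsilon$ inner neighbors, and their average is $pZ(j)+o(1)$. With overwhelming probability no edge is longer than $\log^4m$, so the outer agent changes $L_j$ by $O(m^{-\epsilon}\log^4m)$. Hence $L_j=pZ(j)+o(1)$. The first two bounds now follow from (4.2) and the sentence before it.

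For inner $j$, convexity gives $\mathbb E\psi(qU_j+\xi_j)\le q\psi(U_j)+\gamma M/2$. The sum of these bounds is at most $(1-\gamma/2)Mm$. Since $\psi\le m^{1-\epsilon/2}$ on the ball of radius $\rho$, Lemma A.1 shows that the truncated sum exceeds its mean by at most $o(m)$. The outer agent adds at most $m^{1-\epsilon/2}$. ∎

**Proposition 7.3 (One Expulsion).** For large $m$ and every $m$-good initial state, there is an $(\mathcal F_t)$-stopping time $\tau$ with the following property. With probability at least $1-m^{-3}$, we have $\tau\le T^{1+8\epsilon}$, the state at time $\tau$ is admissible, one agent is expelled, and the others form an $(m-1)$-good state.

### 7.2 Proof of Theorem 2.5 given Proposition 7.3

All three lower bounds follow from Theorem 2.4. For the upper bounds, note that the initial state is $n$-good with probability tending to one, by (4.1) and Chebyshev's inequality. Apply Proposition 7.3 with $m=n$, and let $i$ be the expelled agent.

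By (7.1), $i$ is isolated in $G_n(\tau)$ with conditional probability $1-O(n^{-\epsilon})$. Hence $\tau_n^{\rm dis}\le\tau$ with probability tending to one.

Next choose an inner agent $j$ with $\psi(U_j)\le2M$. With probability tending to one, at time $\tau$ we have $L^n_i=Z^n_i$, and $|L^n_j-Z^n_j|\le C$ by Lemma 7.2. Moreover $|L^{(i)}-L^{(j)}|\le2D$ at all times. So in the next step $\Delta_i-\Delta_j$ changes by
$$\gamma\big(Z^{(i)}(\tau)-Z^{(j)}(\tau)\big)+O(1).$$
If $\operatorname{osc}\Delta(\tau)\le1$, this vector has norm at least $\gamma r_n-C$. Therefore $\tau_n^{\rm err}\le\tau+1$.

Now let $d\ge3$. By Lemma A.2, an agent expelled from an $m$-agent system ever has another neighbor with probability at most $Cm^{-3}$. Outside that event, the others evolve forever as an $(m-1)$-agent system. Fix a large $m_1$ and $\delta>0$, and take $t(m_1,\delta)$ from Lemma A.3. Induction on $m\ge m_1$ and the strong Markov property show that, from every $m$-good state,
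$$\mathbb P\Big(\zeta_m>t(m_1,\delta)+\sum_{k=m_1+1}^mT_k^{1+8\epsilon}\Big)\le\delta+C\sum_{k>m_1}k^{-3}.$$
For $m=n$, the time on the left is at most $T_n^{1+9\epsilon}$ once $n$ is large. The right side can be made arbitrarily small. Since $\epsilon$ is arbitrary, the theorem follows. ∎

### 7.3 Proof of Proposition 7.3

Let $\hat U_j$ solve $\hat U_j(t+1)=q\hat U_j(t)+\xi_j(t)$ with $\hat U_j(0)=U_j(0)$. These processes are independent. Fix an integer $k$ with $q^{k-1}\le\epsilon/2$. If $|U_j(0)|\le\rho$, then (4.1) gives, for large $m$,
$$\mathbb P(|\hat U_j(t)|>\rho-2)\le\begin{cases}T^{-\gamma^2/2},&t\ge1,\\T^{-4/5},&t\ge k.\end{cases}\tag{7.2}$$

The proof has three steps. First, a remote agent can get away at negligible cost. Second, from any admissible state there is a definite chance of an expulsion, and a much larger chance that any given excursion ends. Third, the excursions of different agents do not overlap.

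#### 7.3.1 Escape of a remote agent

Our only control on the motion of the cluster is a bound on its speed. We compensate by giving the escaping agent a random outward drift.

**Lemma 7.4.** Let $d\ge3$. From an admissible state in which agent $i$ is remote, $i$ is expelled at time $N$ with probability at least $T^{-o(1)}$, uniformly in the state.

*Proof.* Let $\tilde Z$ be the system with $i$ deleted, driven by the same variables, and let $\chi(t)$ be the anchor of one of its agents. Let $\mathcal E$ be the event that, up to time $N$, $\tilde Z$ is admissible and $|\chi(t+1)-\chi(t)|\le2D$. By Lemma 7.2 and (7.2), $\mathbb P(\mathcal E)\to1$.

Put $F(t)=Z_i(0)+\sum_{u<t}\xi_i(u)$. Let $\mathcal G$ be the event that $\mathcal E$ holds, that $|F(N)-\chi(N)|\ge2m^{12}$, and that
$$V_{ij}(t)>b_1(F(t)-\tilde Z_j(t))\quad\text{for all }j\ne i,\ t\le N.\tag{7.3}$$
On $\mathcal G$ the true system equals $(\tilde Z,F)$ up to time $N$, and $i$ is then expelled.

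Let $e=U_i(0)/|U_i(0)|$. For $\theta$ in the unit ball centered at $2e$, set
$$\phi_\theta(t)=r^{9/10}\sqrt{t\wedge r^8}\;\theta.$$
Let $Q_\theta$ be the law under which $\xi_i(t)$ has mean $\phi_\theta(t+1)-\phi_\theta(t)$, with everything else unchanged. Let $Q$ be the average of $Q_\theta$ over uniform $\theta$. Under $Q$, the walk $F$, the system $\tilde Z$ and the variables $V_{ij}$, $j\neq i$, are independent.

On $\mathcal E$, by (7.1), the conditional probability that (7.3) fails at time $t$ is at most $f(F(t)-\chi(t))$, where
$$f(z)=\min\{1,Cme^{-\lambda|z|}\},\qquad\int f\le Cr^d.$$
We sum this bound over three ranges of $t$.

- For $t\le r$ we have $e\cdot\phi_\theta(t)\ge2Dt$. By Kolmogorov's inequality, with probability $1-o(1)$, $|F(t)-F(0)-\phi_\theta(t)|\le\epsilon r/4$ throughout this range. Then $|F(t)-\chi(t)|\ge(1+\epsilon/2)r$, and the contribution is $O(rm^{-\epsilon/2})$.
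- For $r<t\le r^8$, the randomness of $\theta$ bounds the density of $F(t)$ by $C(r^{9/10}\sqrt t)^{-d}$. The contribution is at most $Cr^{d/10+1-d/2}\le Cr^{-1/5}$.
- For $t>r^8$, the noise bounds the density of $F(t)$ by $Ct^{-d/2}$. The contribution is at most $Cr^{8-3d}\le C/r$.

The last density bound also shows that $\mathcal E\cap\{|F(N)-\chi(N)|<2m^{12}\}$ has $Q$-probability $O(m^{-3d})$. Hence $Q(\mathcal G)\ge1/2$ for large $m$, and so $Q_\theta(\mathcal G)\ge1/2$ for some $\theta$. The Cauchy–Schwarz inequality and the Gaussian likelihood ratio give
$$\tfrac14\le\mathbb P(\mathcal G)\exp\Big(\sigma^{-2}\sum_t|\phi_\theta(t+1)-\phi_\theta(t)|^2\Big)\le\mathbb P(\mathcal G)\exp(Cr^{9/5}\log r).$$
Since $\log T=r^2/(2s^2)$, this proves the lemma. ∎

#### 7.3.2 Lower bounds on progress

Start from an $m$-good state. Let $\tau$ be the first time $t\ge1$ at which one of the following occurs:

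(i) a conclusion of Lemma 7.2 failed in the last step, or $\max_j|\hat U_j(t)|>m$;

(ii) two agents are outer;

(iii) an agent is expelled.

All states before $\tau$ are admissible. Call agent $j$ *settled* at time $t\ge1$ if
$$|U_j(t)-\hat U_j(t)|\le1\quad\text{and}\quad|\hat U_j(t)|\le\rho-2.$$
At time $0$, all agents count as settled. Settled agents are inner.

**Lemma 7.5.** On $\{t<\tau\}$, conditionally on $\mathcal F_t$:

(a) with probability at least $T^{-1-7\epsilon}$, we have $\tau\le t+2N$;

(b) for each $i$, with probability at least $T^{-2\epsilon}$, either $\tau\le t+2N$ or $i$ is settled at some time in $[t,t+2N]$.

*Proof.* (a) Choose an inner agent $i$ and a unit vector $e$, and put $R=(1+3\epsilon)r$. For $0\le u<k$, require $\xi_i(t+u)$ to lie within distance $1$ of
$$x_u=(1-q^2)Rq^{k-1-u}e.$$
Since $\sum_u|x_u|^2\le(1-q^2)R^2$, this has probability at least $\exp(-R^2/(2s^2)-O(r))=T^{-(1+3\epsilon)^2-o(1)}$.

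If $\tau$ has not occurred and $i$ has been inner before time $t+u$, then
$$\big|U_i(t+u)-q^uU_i(t)-Rq^{k-u}(1-q^{2u})e\big|\le1/\gamma.$$
For $1\le u<k$ this gives $|U_i(t+u)|\le R(q+q^{k-1})+1/\gamma<\rho$, so $i$ stays inner. For $u=k$ it gives $|U_i(t+k)|\ge(1-\epsilon)R-1/\gamma\ge(1+\epsilon)r$. Thus either $\tau\le t+k$, or $i$ is remote in an admissible state. If $d\le2$, a remote agent is expelled. If $d\ge3$, apply Lemma 7.4. Part (a) follows because $(1+3\epsilon)^2<1+7\epsilon$.

(b) Suppose first that $i$ is inner. Require $|\xi_i|\le1$ for the next $\lceil C\log m\rceil$ steps, which has probability $T^{-o(1)}$. Unless $\tau$ intervenes, $i$ stays inner, and $U_i-\hat U_i$ contracts by the factor $q$ at each step. Since $|\hat U_i(t)|\le m$, agent $i$ ends up settled.

Suppose now that $i$ is outer. Once the edges at time $t$ are revealed, $U_i(t+1)=y+\xi_i(t)$ for a known vector $y$. There is a unit ball of values of $\xi_i(t)$, centered within $\epsilon r+1$ of the origin, that makes $i$ inner if $|y|\le r$ and remote if $|y|>r$. Its probability is at least
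$$c\exp\big(-(\epsilon r+2)^2/(2\sigma^2)\big)\ge T^{-\epsilon},$$
because $s^2/\sigma^2\le1/\gamma$ and $\epsilon\le\gamma/40$. We finish by the inner case, or as in (a), at a further cost $T^{-o(1)}$. ∎

#### 7.3.3 Excursions do not overlap

Put $H=T^{1+8\epsilon}$ and $h=\lceil T^{1/4}\rceil$. Say that agent $j$ has an *alarm* at time $t\ge1$ if $|\hat U_j(t)|>\rho-2$. We claim that each of the following events fails with probability $o(m^{-3})$.

1. $\tau\le H$. By Lemma 7.5(a), this fails with probability at most $(1-T^{-1-7\epsilon})^{\lfloor H/2N\rfloor}$.
2. Alternative (i) does not occur by time $\tau\wedge H$. This has overwhelming probability, by Lemma 7.2 and Gaussian tails.
3. There are no $i$ and $t\le H$ such that $\tau>t+h$ and $i$ is unsettled throughout $[t,t+h]$. By Lemma 7.5(b), this fails with probability at most $m(H+1)(1-T^{-2\epsilon})^{\lfloor h/2N\rfloor}$.
4. No two distinct agents have alarms at times in $[1,H]$ that are within $h$ of each other. By (7.2) and independence, this fails with probability at most $mkT^{-\gamma^2/2}+m^2H(2h+1)T^{-8/5}$.

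The claim follows because $T$ exceeds every power of $m$ and $8\epsilon\le1/5$.

Suppose that all four events occur. An agent that is settled at a time $t<\tau$ is also settled at time $t+1$, unless it has an alarm at $t+1$. So an agent that is unsettled at a time $t\le\tau$ has been unsettled ever since its most recent alarm. By event 3, that alarm took place in $[t-h,t]$. By event 4, at most one agent is unsettled at any time $t\le\tau$.

In particular, alternative (ii) does not occur at time $\tau$, and by event 2 neither does (i). The state at time $\tau$ is therefore admissible, and some agent is expelled. That agent is outer, hence unsettled, so all the others are settled. They satisfy
$$|U_j|\le\rho-1\le(1-\epsilon)r_{m-1},\qquad\sum_j\psi(U_j)\le(1-\gamma/4)Mm\le M(m-1).$$
Hence they form an $(m-1)$-good state. ∎

## 8. Proof of Proposition 3.2

*Proof of (a).* At any time, reveal the edges and choose the agent $i$ for which $qZ^n_i+\gamma L^n_i$ has the largest first coordinate. Fix $\delta>0$. With probability at least $\exp(-((1+2\delta)^2+o(1))r_n^2/(2\sigma^2))$, the first coordinate of $\xi_i$ exceeds $(1+2\delta)r_n$ while those of all other noise vectors are below $\delta r_n$. Agent $i$ is then isolated at the next time with probability at least $1-Kn^{-\delta}$. This bound is uniform in the state, so repeated trials with small $\delta$ prove the first assertion. The second is Lemma A.3. ∎

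*Proof of (b).* Write $b=b_0=b_1$ and assume $\sigma\ge1$. Then $Z(t+1)=Z(t)+\gamma v_t(Z(t))+\xi(t)$, where
$$v_t(z)=\frac{\mathbb E[(Z(t)-z)\,b(Z(t)-z)]}{\mathbb E\,b(Z(t)-z)}.$$
Since $x$ and $e^{-\lambda x}$ are monotone in opposite directions, $|v_t(z)|\le K^2\,\mathbb E|Z(t)-z|$. So all second moments are finite. For $t\ge1$, the density $f$ of $Z(t)$ is a convolution with $\mathcal N(0,\sigma^2I_d)$. Let $h_t$ be its differential entropy and $J_t=4\|\nabla\sqrt f\|_2^2\le d/\sigma^2$ its Fisher information.

We first bound the drift. Symmetrizing the numerator of $v_t$ and applying the Cauchy–Schwarz inequality gives
$$|v_t(z)|^2\le\frac1{(b*f)(z)}\int|y|^2b(y)\big(\sqrt{f(z+y)}-\sqrt{f(z-y)}\big)^2dy.$$
A Gaussian convolution satisfies $f(z+y)+f(z-y)\ge2f(z)e^{-|y|^2/(2\sigma^2)}$. Hence $b*f\ge f\int b(y)e^{-|y|^2/2}dy$. Integrating against $f$, we obtain
$$\mathbb E|v_t(Z(t))|^2\le\Gamma J_t,\qquad\Gamma=\frac{\int|y|^4b(y)\,dy}{\int b(y)e^{-|y|^2/2}\,dy}.\tag{8.1}$$

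Split $\xi(t)=\xi'+\xi''$ into independent Gaussian vectors of variance $\sigma^2/2$, and put $Y=Z(t)+\gamma v_t(Z(t))+\xi'$. Writing $\mathsf h$ for differential entropy,
$$\mathsf h(Y)=h_t+\mathsf h(\xi')-\mathsf h(Z(t)\mid Y).$$
Comparison with the density of $\xi'$ gives
$$\mathsf h(Z(t)\mid Y)\le\mathsf h(Y-Z(t))\le\mathsf h(\xi')+\gamma^2\Gamma J_t/\sigma^2.$$
For a standard Gaussian $G$, de Bruijn's identity [8, Chapter 17] states that $\frac d{du}\mathsf h(Y+\sqrt uG)$ is half the Fisher information of $Y+\sqrt uG$. That information is nonincreasing in $u$. Therefore
$$h_{t+1}-h_t\ge\frac{\sigma^2}4J_{t+1}-\frac{\gamma^2\Gamma}{\sigma^2}J_t.$$

If $\sigma^4\ge8\gamma^2\Gamma$, summing gives $\sum_{u\le t}J_u\le C(1+h_t-h_1)$. By (8.1), $\|Z(t)\|_2\le Ct$, so $h_t\le C\log t$ for $t\ge2$. Thus $\sum_{u\le t}J_u\le C\log t$.

Finally, the density of the first coordinate of $Z(u)$ is bounded by the $L^1$ norm of its derivative, and hence by $\sqrt{J_u}$. Since $b(z)\le Ke^{-\lambda|z_1|}$, we get $\mathbb E\mathbb E'B_u\le(2K/\lambda)\sqrt{J_u}$. The Cauchy–Schwarz inequality completes the proof. ∎

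## Appendix A. Useful Lemmas

**Lemma A.1 (Concentration).** Let $Y_j$ be finitely many independent random vectors, of dimension at most $d$, with $|Y_j|\le\kappa$ and $\sum_j\mathbb E|Y_j|\le\kappa\Sigma$, where $\Sigma\ge\log^4m$. With overwhelming probability,
$$\Big|\sum_j(Y_j-\mathbb EY_j)\Big|\le\kappa\sqrt\Sigma\log^2m.$$

*Proof.* Apply Bernstein's inequality to each coordinate, whose total variance is at most $\kappa^2\Sigma$. ∎

The remaining two lemmas hold for every $\sigma>0$.

**Lemma A.2 (No Return).** Let $d\ge3$. Suppose that, among $m$ agents, agent $i$ starts at distance at least $R\ge1$ from the convex hull of the others. Then the probability that $i$ ever has a neighbor other than itself is at most $CmR^{-1/3}$.

*Proof.* Define $\tilde Z$ and $F$ as in Lemma 7.4. It suffices to bound the probability that $V_{ij}(t)\le b_1(F(t)-\tilde Z_j(t))$ for some $j$ and $t$. Put $t_1=\lceil R^{2/3}\rceil$.

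Averaging does not enlarge a convex hull. So $F$ stays at distance at least $R/2$ from the hull of $\tilde Z$ until time $t_1$, unless $\sum_{t<t_1}\sum_j|\xi_j(t)|>R/2$. By Markov's inequality, this exception has probability at most $Cmt_1/R$. Outside it, the times $t\le t_1$ contribute at most $Km(t_1+1)e^{-\lambda R/2}$.

For $t>t_1$, the point $F(t)$ is independent of $\tilde Z$ and has density at most $Ct^{-d/2}$. These times contribute at most $Cm\|b_1\|_1\sum_{t>t_1}t^{-d/2}\le Cmt_1^{-1/2}$. ∎

**Lemma A.3 (Small Populations).** Let $d\ge3$. For each $m$ and $\delta>0$ there is a finite $t(m,\delta)$ such that $\mathbb P(\zeta_m>t(m,\delta))\le\delta$ from every state.

*Proof.* We use induction on $m$, the case $m=1$ being trivial. Choose $R$ so that the bound in Lemma A.2 is at most $\delta/3$. At each step, consider the agent whose first coordinate is largest before the noise is added. With a positive probability that does not depend on the state, its noise has first coordinate at least $R$, while those of all other agents are nonpositive. Hence, with probability at least $1-\delta/3$, some agent is at distance at least $R$ from the hull of the others before a fixed deterministic time. At that moment apply Lemma A.2, and apply the induction hypothesis with $\delta/3$ to the remaining agents. ∎
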